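\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
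\newtheorem{rem}{Remark}[section]

\title[Spectral types of long-range scattering matrices]
{Spectral types of scattering matrices for Schr\"odinger operators with long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering matrix for smooth potentials $V(x)=O(\jap{x}^{-\mu})$, $0<\mu\le1$. Up to a smoothing operator it is the exponential of a pseudodifferential operator, and both depend smoothly on the energy. Under an ellipticity condition, and without any symmetry, its spectrum is dense pure point for all energies outside a set of Hausdorff dimension zero. The exceptional set cannot be removed: after a generic compactly supported perturbation, the spectrum is purely singular continuous for a dense $G_\delta$ set of energies. For Coulomb-type potentials, a nondegenerate failure of ellipticity produces absolutely continuous spectrum on the whole circle.
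\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and
\[
H=H_0+V,\qquad H_0=-\tfrac12\triangle\quad\text{on }L^2(\R^d).
\]
This paper concerns the structure and the spectral type of the scattering matrix $S(\la)$, a unitary operator on $L^2(\Sp)$, when the potential is long-range.

\begin{ass}\label{A}
$V$ is real and smooth, and there is $\mu\in(0,1]$ such that
$|\pa^\alpha V(x)|\le C_\alpha\jap{x}^{-\mu-|\alpha|}$ for every multi-index $\alpha$.
\end{ass}

For $\mu>1/2$ we define $S(\la)$ by Dollard's wave operators
\begin{equation}\label{dollard}
W_\pm=\slim_{t\to\pm\infty}e^{itH}\exp\Bigl(-itH_0-i\int_0^tV(sD)\,ds\Bigr).
\end{equation}
For $\mu=1$ this is the scattering matrix studied by Nakamura \cite{N1}. For $\mu\le1/2$ we use the time-independent modifiers of Section~\ref{s-rep}. They have no preferred normalization, and our results hold for every choice allowed there. We write $k=\sqrt{2\la}$, denote the unit circle by $\T$, and put
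\[
\psi(x,\om)=\int_{-\infty}^\infty\bigl(V(x+t\om)-V(t\om)\bigr)\,dt,\qquad \om\in\Sp,\ x\perp\om .
\]

Our first result gives a logarithm of $S(\la)$ in the standard symbol classes.

\begin{thm}\label{t-rep}
Suppose Assumption~\ref{A}, and let $I\Subset(0,\infty)$ be an interval. Then
\[
S(\la)=e^{-i\Psi(\la)}+K(\la),\qquad\la\in I,
\]
where the kernel of $K(\la)$ is smooth on $I\times\Sp\times\Sp$ and $\Psi(\la)$ is a self-adjoint pseudodifferential operator on $\Sp$. The symbol of $\Psi(\la)$ equals
\[
p(\la,\om,y)=k^{-1}\psi(-y/k,\om),\qquad(\om,y)\in T^*\Sp,
\]
modulo a smooth function of $\la$ with values in $S^{1-2\mu+\delta}_{1,0}$, for every $\delta>0$.
\end{thm}

\begin{rem}
For $\mu=1$ and fixed $\la$, such a formula follows from \cite[Theorems 1.1 and B.1]{N1}. Theorem~\ref{t-rep} adds the whole range $0<\mu<1$ and the smoothness in $\la$. The latter is what gives access to the point spectrum.
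\end{rem}

We turn to the spectrum. Let $h(r)=r^{1-\mu}$ if $\mu<1$, and $h(r)=\log r$ if $\mu=1$. Since
\begin{equation}\label{dp}
\pa_\la p=-k^{-3}(\psi+x\cdot\pa_x\psi)\big|_{x=-y/k},
\end{equation}
the following condition says that the time delay is elliptic.

\begin{ass}\label{B}
There is $c>0$ such that $|\psi+x\cdot\pa_x\psi|\ge c\,h(|x|)$ for all $\om\in\Sp$ and all $x\perp\om$ with $|x|$ large.
\end{ass}

\begin{rem}\label{r-B}
If $\mu=1$, then $x\cdot\pa_x\psi=O(1)$. Splitting the integral at $|t|=|x|$ gives $\psi=-\int_{-|x|}^{|x|}V(t\om)\,dt+O(1)$. So Assumption~\ref{B} means that
\[
\Bigl|\int_{-r}^rV(t\om)\,dt\Bigr|\ge c\log r\qquad\text{for }\om\in\Sp\text{ and large }r.
\]
This holds if $|V(x)|\ge c/|x|$ for large $|x|$, and in particular if
\begin{equation}\label{virial}
|x\cdot\pa_xV(x)|\ge c/|x|\qquad\text{for large }|x|.
\end{equation}
If $\mu<1$ and $V$ is radial with $\pm x\cdot\pa_xV\ge c|x|^{-\mu}$ at infinity, then $\pm x\cdot\pa_x\psi\ge c'|x|^{1-\mu}$, and Assumption~\ref{B} follows. It persists if we add any $V_1$ obeying Assumption~\ref{A} with $\limsup_{|x|\to\infty}|x|^{1+\mu}|\pa_xV_1|$ small.
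\end{rem}

\begin{thm}\label{t-pp}
Suppose Assumptions~\ref{A} and \ref{B}.
\begin{enumerate}
\item[(i)] For every $\la>0$ we have $\sigma(S(\la))=\T$, and the spectral measure of $S(\la)$ is carried by a set of Hausdorff dimension zero.
\item[(ii)] There is a set $Z\subset(0,\infty)$ of Hausdorff dimension zero such that $S(\la)$ has dense pure point spectrum for all $\la\notin Z$. For these $\la$ the eigenspaces are finite-dimensional and consist of smooth functions, and $\{S(\la)^nu\}_{n\in\mathbb Z}$ is bounded in $C^\infty(\Sp)$ for every $u\in C^\infty(\Sp)$.
\end{enumerate}
\end{thm}

For rotation symmetric potentials with $\mu=1$ satisfying \eqref{virial}, the spectrum is dense pure point at every energy \cite[Theorem 1.2]{N1}. That paper leaves open whether the symmetry is needed. We show that it cannot be dropped from that statement, so that $Z$ is really present.

Fix an open ball $\B$ centered at the origin, of arbitrary radius. Let $\cW$ be the Fr\'echet space of real $w\in C^\infty(\R^d)$ such that
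\[
\supp w\subset\overline\B,\qquad\int_0^\infty w(t\om)\,dt=0\quad\text{for all }\om\in\Sp .
\]
The second condition ensures that $V$ and $V+w$ have the same modifiers. Let $S_w(\la)$ be the scattering matrix of $V+w$.

\begin{thm}\label{t-sc}
Suppose Assumption~\ref{A}.
\begin{enumerate}
\item[(i)] Let $\la>0$. For $w$ in a residual subset of $\cW$, every eigenvalue of $S_w(\la)$ is an isolated point of its spectrum.
\item[(ii)] Suppose also Assumption~\ref{B}, and let $\la_0>0$. For $w$ in a residual subset of $\cW$, the energies $\la$ at which $S_w(\la)$ has purely singular continuous spectrum, equal to $\T$, form a dense $G_\delta$ subset of $(0,\infty)$ containing $\la_0$.
\end{enumerate}
\end{thm}

For example, take $V=\jap{x}^{-1}$. Then $V+w$ satisfies \eqref{virial} and is radial outside a ball as small as we like. For generic $w$, the matrix $S_w(\la)$ is pure point for almost every energy and has no eigenvalue at all for a generic energy.

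The last result shows that, for Coulomb-type potentials, Assumption~\ref{B} is sharp apart from degenerate cases.

\begin{thm}\label{t-ac}
Suppose Assumption~\ref{A} with $\mu=1$. Let $V(x)=f(x/|x|)|x|^{-1}+V_1(x)$ for $|x|\ge1$, where $f\in C^\infty(\Sp)$ and $\pa^\alpha V_1=O(|x|^{-1-\ep-|\alpha|})$ for some $\ep>0$ and all $\alpha$. Put $f_e(\om)=f(\om)+f(-\om)$.
\begin{enumerate}
\item[(i)] If $f_e$ has no zeros, then Assumption~\ref{B} holds.
\item[(ii)] If $f_e$ has a zero and $df_e\ne0$ at every zero, then $\sigma_{\mathrm{ac}}(S(\la))=\T$ for every $\la>0$.
\end{enumerate}
\end{thm}

We do not classify the degenerate cases, and for $\mu<1$ we do not claim that Assumption~\ref{B} is necessary.

For long-range scattering in general we refer to \cite{DG,Y00}, and for the stationary theory to \cite{IS}. Yafaev \cite{Y98,Y03} described $S(\la)$ as an operator with an oscillating symbol and found that its spectrum typically covers $\T$; see also \cite{WY}. Nakamura \cite{N2} showed that it is a Fourier integral operator when $\mu<1$. Point spectrum for radial potentials is treated in \cite[\S9.7]{Y00} and \cite{N1}. The closest work is \cite{N1}, where $\mu=1$. Besides the results already mentioned, it excludes absolutely continuous spectrum when the radial derivative of $V$ dominates the angular one, and it gives a planar example with absolutely continuous spectrum, in which $f_e\equiv0$. We know of no earlier theorem on pure point spectrum of long-range scattering matrices without symmetry, and of no example with singular continuous spectrum.

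Several ideas come from elsewhere. Our modifiers are a unitary version of those of Isozaki and Kitada \cite{IK}, obtained by a Lie series normal form of the kind used in \cite{BGMR}. Pure point spectrum for almost every value of a parameter is the theme of \cite{SW,Ho}. Its failure for generic values was discovered for rank one perturbations in \cite{Go,dRMS}, and our use of Baire category follows \cite{Si}. Here the perturbations have infinite rank, and the whole dense spectrum moves with $\la$, so those theorems do not apply directly. The use of Mourre theory for Theorem~\ref{t-ac} follows \cite{N1}.

Sections~\ref{s-rep}--\ref{s-ac} contain the proofs of the four theorems, in order. Appendix~\ref{a-exp} treats exponentials of pseudodifferential operators, and Appendix~\ref{a-int} proves an interior estimate needed in Section~\ref{s-sc}.

We use the Weyl quantization $\Op$ and the classes $S(\cdot,g)$ of \cite{Hor}, with $g=\jap{x}^{-2}dx^2+d\xi^2$. We put $\cA^p=\bigcap_N\Op\,S(\jap{x}^p\jap{\xi}^{-N},g)$, so that $\cA^{-\infty}$ consists of the operators with Schwartz kernel. An order $p+0$ means $p+\delta$ for every $\delta>0$. An operator is \emph{negligible} on a subset of $\R^{2d}$ if its symbol and all its derivatives are $O(\jap{x}^{-\infty})$ there. We fix $m\in(1-\mu,1)$, with $m<1/2$ if $\mu>1/2$. On the sphere, $\Lambda=(1-\triangle)^{1/2}$, $\norm{u}_s=\norm{\Lambda^su}$, and $\{Y_a\}$ is an orthonormal basis with $\Lambda Y_a=l_aY_a$. Inner products are linear in the second entry, and $E_A$ is the spectral measure of $A$.

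\section{Exponential representation of the scattering matrix}\label{s-rep}

We use two known facts about $H$. First, $H$ has no positive eigenvalues \cite[Theorem XIII.58]{RS}, and for every $n$ there is $s$ such that $\jap{x}^{-s}(H-\la\mp i0)^{-1}\jap{x}^{-s}$ exists and is a norm $C^n$ function of $\la>0$ \cite{JMP}. By Stone's formula,
\begin{equation}\label{decay}
\norm{\jap{x}^{-s}e^{-itH}f(H)\jap{x}^{-s}}\le C\jap{t}^{-n},\qquad f\in C_0^\infty(0,\infty).
\end{equation}
Second, $e^{itH}$ acts continuously on the Schwartz space $\cS$, with bounds polynomial in $t$. This follows from conservation of energy and commutation with powers of $x$.

Let $\Omega=\{(x,\xi)\mid x,\xi\ne0,\ \cos(x,\xi)>-1\}$. Let $S^p(\Omega)$ consist of the smooth functions that satisfy the estimates of $S(\jap{x}^p,g)$ on each set
\begin{equation}\label{sets}
\{|x|\ge\ep,\ \ep\le|\xi|\le1/\ep,\ \cos(x,\xi)\ge-1+\ep\}.
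\end{equation}
The asymptotic Weyl product is local, so commutators of such symbols are defined modulo $S^{-\infty}(\Omega)$. Put
\[
\psi_\pm(x,\xi)=\int_0^{\pm\infty}\bigl(V(x+t\xi)-V(t\xi)\bigr)\,dt .
\]

\begin{lem}\label{l-phase}
There is a real $\gamma_+\in S^{1-\mu+0}(\Omega)$ with $\gamma_+-\psi_+\in S^{1-2\mu+0}(\Omega)$ and
\begin{equation}\label{normal}
\sum_{j\ge0}\frac{(-i)^j}{j!}\,\ad_{\gamma_+}^j\bigl(\tfrac12|\xi|^2+V\bigr)\sim\tfrac12|\xi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $r\in S^{-\nu}(\Omega)$ be equal to $V$ or vanish for $|x|\le1$. Define
\[
Lr=\int_0^\infty r(x+t\xi,\xi)\,dt\quad\text{or}\quad
Lr=\int_0^\infty\bigl(r(x+t\xi,\xi)-r(t\xi,\xi)\bigr)\,dt,
\]
according as $\nu>1$ or $0<\nu<1$. On \eqref{sets} we have $|sx+t\xi|\ge c(s|x|+t)$ and $\cos(sx+t\xi,\xi)\ge\cos(x,\xi)$ for $s,t>0$. Split the integral at $t=\jap{x}$, and in the second case use the mean value theorem for $t\ge\jap{x}$. This gives $Lr\in S^{1-\nu}(\Omega)$. Also $\xi\cdot\pa_xLr=-r$.

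Note that $-i\,\ad_\gamma(\frac12|\xi|^2)=\xi\cdot\pa_x\gamma$. Thus $\gamma_1=\psi_+$ solves \eqref{normal} with an error of order $-2\mu+0$. Suppose that $\gamma_1+\dots+\gamma_n$ leaves a real error $r_n$ of order $-(n+1)\mu+0$, which we may cut off for $|x|\le1$. Put $\gamma_{n+1}=Lr_n$, using the first formula exactly when $(n+1)\mu>1$. This symbol has order $1-(n+1)\mu+0$, and adding it cancels $r_n$. Each further new term contains $\gamma_{n+1}$ and at least one more factor $V$ or $\gamma_j$, so it has order $-(n+2)\mu+0$. We take $\gamma_+\sim\sum\gamma_n$.
\end{proof}

Fix any $\gamma_+$ as in the lemma and put $\gamma_-(x,\xi)=-\gamma_+(x,-\xi)$. Note that $\psi_-(x,\xi)=-\psi_+(x,-\xi)$. For an open interval $I\Subset(0,\infty)$ and $|\sigma|<1$ let
\[
\Omega_\pm(\sigma)=\{(x,\xi)\mid\pm\cos(x,\xi)>\sigma,\ \tfrac12|\xi|^2\in I\}.
\]
Choose a real $\chi\in S(1,g)$, supported in a set \eqref{sets} and equal to $1$ on $\Omega_+(-\frac12)\cap\{|x|\ge1\}$. Define
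\[
G_\pm=\Op\bigl(\chi(x,\pm\xi)\gamma_\pm\bigr),\qquad U_\pm=e^{iG_\pm},\qquad R_\pm=U_\pm^*HU_\pm-H_0 .
\]
By Lemmas~\ref{l-phase} and \ref{l-exp}, $R_\pm$ is negligible on $\Omega_\pm(-\frac12)$. Complex conjugation exchanges $U_+$ and $U_-$.

\begin{lem}\label{l-free}
Let $R\in\Op\,S(\jap{x}^p\jap{\xi}^2,g)$ be negligible on $\Omega_\pm(\sigma)$, and let $f\in C_0^\infty(I)$. For every $N$, the operators $\jap{t}^NRe^{-itH_0}f(H_0)$, $\pm t\ge0$, are equicontinuous on $\cS$. If $b\in S(1,g)$ is supported in $\{\pm\cos(x,\xi)\ge\sigma'\}$ with $\sigma'>\sigma$, then $\jap{t}^NRe^{-itH_0}f(H_0)\Op(b)$, $\pm t\ge0$, is bounded in $\cA^{-\infty}$.
\end{lem}

\begin{proof}
Take the upper sign. The kernels have the form
\[
\int e^{i(x-x')\cdot\xi-it|\xi|^2/2}\,r(x,\xi)f(\tfrac12|\xi|^2)\,\tilde b(x',\xi)\,d\xi .
\]
In the first case $\tilde b=1$. In the second, we may take $\tilde b$ supported where $b$ is, since the rapidly decreasing remainder is covered by the first case. Let $z=x'+t\xi$. Suppose that $\cos(x',\xi)\ge\sigma'$, or that $|x'|\le\ep t$ with $\ep$ small. Then $\cos(z,\xi)-\sigma$ is bounded below by a positive constant, and $|z|\ge c(|x'|+t)$. Where $|x-z|\ge\ep(|x|+|z|)$ we integrate by parts in $\xi$. Elsewhere $(x,\xi)\in\Omega_+(\sigma)$ and $|x|\ge c|z|$, so $r$ is rapidly decreasing. Thus the kernel and its derivatives are $O((1+|x|+|x'|+t)^{-\infty})$. It remains to treat $|x'|\ge\ep t$ in the first case. There, integration by parts for $|x|\gg|x'|$ bounds $\jap{t}^N\jap{x}^N$ times any derivative of the kernel by a power of $\jap{x'}$.
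\end{proof}

\begin{lem}\label{l-wave}
The limits $W_\pm=\slim_{t\to\pm\infty}e^{itH}U_\pm e^{-itH_0}$ exist on $\Ran E_{H_0}(I)$. They do not depend on $\chi$ and agree for overlapping intervals $I$. For $f\in C_0^\infty(I)$ the following hold.
\begin{enumerate}
\item[(i)] $W_\pm f(H_0)$ is continuous on $\cS$. If $b\in S(1,g)$ is supported in $\{\pm\cos(x,\xi)\ge-\frac14\}$, then $(W_\pm-U_\pm)f(H_0)\Op(b)\in\cA^{-\infty}$.
\item[(ii)] $W_\pm$ is unitary from $\Ran E_{H_0}(I)$ onto $\Ran E_H(I)$.
\item[(iii)] If $\mu>1/2$, then $W_\pm$ is given by \eqref{dollard}.
\end{enumerate}
\end{lem}

\begin{proof}
Existence and (i) follow from Lemma~\ref{l-free} and Cook's formula
\[
(W_\pm-U_\pm)f(H_0)=i\int_0^{\pm\infty}e^{itH}U_\pm R_\pm e^{-itH_0}f(H_0)\,dt .
\]
Two choices of $G_\pm$ differ by an operator negligible on the common set $\Omega_\pm(-\frac12)$. By Duhamel's formula and Lemmas~\ref{l-exp} and \ref{l-free}, they give the same limit.

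(ii) Clearly $W_\pm$ is isometric and intertwines $H_0$ and $H$. For the range we use Enss's argument \cite{En}. Write $f(H_0)=B_++B_-$ modulo compact operators, with $B_\pm=f(H_0)\Op(b_\pm)$ as in (i). Both $f(H)-f(H_0)$ and $B_\pm-U_\pm B_\pm U_\pm^*$ are compact. Hence
\[
f(H)=W_+B_+U_+^*+W_-B_-U_-^*+\text{compact}.
\]
Let $\phi=f(H)\phi$ be orthogonal to $\Ran W_+$, and put $\phi_t=e^{-itH}\phi$. By \eqref{decay}, $\phi_t\to0$ weakly. So
\[
\norm{\phi}^2=\jap{B_-^*e^{-itH_0}W_-^*\phi,\,U_-^*\phi_t}+o(1).
\]
This tends to $0$ as $t\to+\infty$, because $B_-^*$ is negligible on $\Omega_+(\frac12)$. As $f$ varies, such $\phi$ are dense in $\Ran E_H(I)\ominus\Ran W_+$. The same argument applies to $W_-$.

(iii) Let $a\in S(\jap{x}^m,g)$ have $\xi$-support in a compact subset of $\{\xi\ne0\}$, and let $|t|\ge1$. We can write $a(x,\xi)-a(t\xi,\xi)=b_t\cdot(x-t\xi)$ with $\pa_x^\alpha\pa_\xi^\beta b_t=O(|t|^{m-1-|\alpha|})$. To see this, use Taylor's formula for $|x-t\xi|\le\ep|t|$ and divide elsewhere. The Calder\'on--Vaillancourt theorem gives
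\begin{equation}\label{cv}
\norm{(\Op(a)-a(tD,D))\phi}\le C|t|^{m-1}\bigl(\norm{(x-tD)\phi}+\norm{\phi}\bigr).
\end{equation}
Put $\vartheta_t(\xi)=-\int_0^tV(s\xi)\,ds$, which equals $\psi_\pm(t\xi,\xi)$ for $\pm t>0$. Let $\hat\phi\in C_0^\infty(\{\frac12|\xi|^2\in I\})$ and $\phi_{s,t}=e^{is\vartheta_t(D)-itH_0}\phi$, $0\le s\le1$. Then $\norm{(x-tD)\phi_{s,t}}=O(|t|^m)$, and so $\norm{(G_\pm-\vartheta_t(D))\phi_{s,t}}=O(|t|^{2m-1})\to0$. Duhamel's formula in $s$ gives $U_\pm e^{-itH_0}\phi-\phi_{1,t}\to0$ as $t\to\pm\infty$.
\end{proof}

For $\mu=1$ the modifiers of \cite{N1} have symbols $e^{i\psi_\pm}+o(1)$ along the rays $x=t\xi$, $t\to\pm\infty$. By \eqref{cv} they also lead to \eqref{dollard}.

Let $(\Gamma\phi)(\la,\om)=k^{(d-2)/2}\hat\phi(k\om)$ be the spectral representation of $H_0$. The scattering matrix is defined, at first for almost every $\la$, by $\Gamma W_+^*W_-\Gamma^*=\int^\oplus S(\la)\,d\la$.

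\begin{proof}[Proof of Theorem~\ref{t-rep}]
Since $I$ can be enlarged, it suffices to prove all estimates locally uniformly in $I$.

\emph{Step 1: construction of $\Psi(\la)$.} By Lemma~\ref{l-exp} there is a symmetric $G$ with
\[
U_+^*U_--e^{-iG}\in\cA^{-\infty},\qquad G-(G_+-G_-)\in\cA^{1-2\mu+0}.
\]
Changing $G$ by an element of $\cA^{-\infty}$, we may assume that the kernel of $\Gamma G\Gamma^*$ has compact support. We have $U_-^*U_+(H_0+R_+)U_+^*U_-=H_0+R_-$. Hence $e^{iG}H_0e^{-iG}-H_0$ is negligible on $\Omega_0=\Omega_+(-\frac12)\cap\Omega_-(-\frac12)$. By \eqref{conj}, this operator is $i[G,H_0]$ plus iterated commutators of $G$ with $[G,H_0]$, and each commutator lowers the order by $1-m$. By iteration, $[G,H_0]$ is negligible on $\Omega_0$.

The operator $\Gamma G\Gamma^*$ is pseudodifferential on $(0,\infty)\times\Sp$, with covariables
\[
\tau=-x\cdot\xi/|\xi|^2,\qquad y=-k\bigl(x-(x\cdot\om)\om\bigr).
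\]
Let $q(\la,\om,\tau,y)$ be its left symbol in a chart of the sphere. Its commutator with $\la$ has symbol $-i\pa_\tau q$. Therefore $\pa_\tau q$, and with it $q-q|_{\tau=0}$, is of order $-\infty$ in a cone $|\tau|\le c|y|$ for $\la\in I$.

Define $\Psi_0(\la)u=\bigl(\Gamma G\Gamma^*(1\otimes u)\bigr)(\la,\cdot)$. This is a smooth family of pseudodifferential operators on $\Sp$, with local symbol $q|_{\tau=0}$. In the expansion of the symbol of $G^*=G$, the terms containing $\pa_\tau$ are of order $-\infty$ at $\tau=0$. So $\Psi_0-\Psi_0^*$ is a smooth family of smoothing operators. Put $\Psi=\frac12(\Psi_0+\Psi_0^*)$. Since $(\psi_+-\psi_-)(x,k\om)=k^{-1}\psi(x,\om)$ for $x\perp\om$, the symbol is as stated.

\emph{Step 2: an estimate in $L^2(d\la)$.} Fix a real $f\in C_0^\infty(I)$. For $u\in C^\infty(\Sp)$ and $|s|\le1$ put $\phi_s=\Gamma^*(f(\la)e^{-is\Psi(\la)}u)$. We write $\phi\approx\phi'$ if $\norm{\phi-\phi'}\le C_N\norm{u}_{-N}$ for every $N$, uniformly in $u$ and $s$. In particular $A\phi_s\approx0$ for $A\in\cA^{-\infty}$.

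By Lemma~\ref{l-exp}(iii), $\norm{\pa_\la^n\Gamma\phi_s(\la)}_{-N-nm}\le C\norm{u}_{-N}$. After localization to a chart, the Fourier transform of $\Gamma\phi_s$ in $(\la,\om)$ is therefore bounded by
\[
C_{n,N}\jap{\tau}^{-n}\jap{y}^{N+nm}\norm{u}_{-N}\qquad\text{for all }n,N\ge0.
\]
As $m<1$, it is rapidly decreasing in every region $|\tau|\ge c|y|$. This has two consequences.

First, Step 1 and pseudolocality give $G\phi_s\approx\Gamma^*\Psi(\la)\Gamma\phi_s=i\pa_s\phi_s$. Hence $e^{-isG}\phi_0\approx\phi_s$ by Duhamel's formula.

Second, $\phi_s\approx f_1(H_0)\Op(b)\phi_s$. Here $f_1\in C_0^\infty(I)$ equals $1$ near $\supp f$, and $b$ is a cutoff supported in $|\cos(x,\xi)|\le\frac14$ that equals $1$ for $|\cos(x,\xi)|\le\frac18$, $|x|\ge1$, $\frac12|\xi|^2\in I$. So $W_\pm\phi_s\approx U_\pm\phi_s$ by Lemma~\ref{l-wave}(i).

Together these yield
\[
W_-\phi_0\approx U_-\phi_0\approx U_+e^{-iG}\phi_0\approx U_+\phi_1\approx W_+\phi_1 ,
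\]
and in the same way $W_+\phi_0\approx W_-\phi_{-1}$. Thus $W_+^*W_-\phi_0\approx\phi_1$ and $W_-^*W_+\phi_0\approx\phi_{-1}$. Let $K=S-e^{-i\Psi}$ and $K_{ab}(\la)=f(\la)^2\jap{Y_a,K(\la)Y_b}$. Taking $u=Y_b$ and $u=Y_a$, we obtain
\begin{equation}\label{low}
\norm{K_{ab}}_{L^2(\R)}\le C_N(l_a+l_b)^{-N}\qquad\text{for all }N.
\end{equation}

\emph{Step 3: derivatives in $\la$.} With $\varphi_a=\Gamma^*(f\otimes Y_a)$,
\[
\int e^{-it\la}f(\la)^2\jap{Y_a,S(\la)Y_b}\,d\la=\jap{W_+\varphi_a,\,e^{-itH}W_-\varphi_b}.
\]
By Lemma~\ref{l-wave}(i), each Schwartz seminorm of $W_\pm\varphi_a$ is bounded by a power of $l_a$. By \eqref{decay}, for every $n$ the right side is at most $C_n\jap{t}^{-n}(l_a+l_b)^{M_n}$ with some $M_n$. Together with Lemma~\ref{l-exp}(iii), this bounds $\norm{K_{ab}}_{H^{2n}(\R)}$ by a power of $l_a+l_b$. Interpolating with \eqref{low}, we find that $\norm{K_{ab}}_{H^n(\R)}$ is rapidly decreasing for every $n$. So, after a change on a null set of energies, $K(\la)$ has a kernel smooth in all variables. For this version $S(\la)$ and $S(\la)^*$ are strongly continuous, and hence $S(\la)$ is unitary for every $\la$.
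\end{proof}

\section{Energies with pure point spectrum}\label{s-pp}

In this section Assumptions~\ref{A} and \ref{B} hold, and $\la$ lies in a compact interval $I\subset(0,\infty)$. Constants are uniform in $\la\in I$ until we fix the energy in the last proof.

The function $\psi+x\cdot\pa_x\psi$ has a constant sign for large $|x|$. For $d\ge3$ this follows by connectedness, and for $d=2$ we also use $\psi(x,-\om)=\psi(x,\om)$. Replacing $(S,\Psi)$ by $(S^*,-\Psi)$ if necessary, we assume that the sign is positive. Let $T(\la)=-iS(\la)^*S'(\la)$ be the time delay operator.

\begin{lem}\label{l-garding}
There are $c,C>0$ such that, as forms on $C^\infty(\Sp)$,
\begin{equation}\label{garding}
c\,h(\Lambda)-C\le A\le C\,h(\Lambda)+C\qquad\text{for }A=\Psi(\la)\text{ and }A=T(\la).
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{t-rep}, $T=-\int_0^1e^{is\Psi}\Psi'e^{-is\Psi}ds$ modulo a smoothing operator. So $T$ has symbol $-\pa_\la p$ modulo order $1-2\mu+0$. For a unit vector $\hat x\perp\om$, Assumption~\ref{B} reads $\pa_r(r\psi(r\hat x,\om))\ge c\,h(r)$ for large $r$. Integration gives $\psi\ge c'h(|x|)$ for large $|x|$. The corresponding upper bounds follow from Assumption~\ref{A}. In view of \eqref{dp}, the symbols of $\Psi$ and $T$ are comparable to $h(|y|)$ for large $|y|$. All operators in \eqref{garding} have order at most one, so the sharp G\aa rding inequality proves the claim.
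\end{proof}

\begin{lem}\label{l-circle}
$\sigma_{\mathrm{ess}}(S(\la))=\T$.
\end{lem}

\begin{proof}
Let $\mu=1$; here we argue as in \cite{N1}. Given $(\om_n,y_n)$ with $|y_n|\to\infty$, let $u_n$ be normalized Gaussian wave packets at these points, of width $|y_n|^{-1/2}$ in $\om$. They tend weakly to zero. Since $\Psi$ has order $m<1/2$,
\begin{equation}\label{packet}
\norm{(\Psi-p(\la,\om_n,y_n))u_n}\le C|y_n|^{m-1/2}\to0 .
\end{equation}
As $p\to\infty$, we can prescribe $p(\la,\om_n,y_n)$ modulo $2\pi$. Weyl's criterion gives the claim.

Let $\mu<1$, so that $\Psi$ has order $1-\mu$. Let $A$ be self-adjoint of order $\mu$ and $Q=i[A,\Psi]$, which has order zero. We can choose $A$ so that $Q$ is not compact. Indeed, otherwise the choices $\jap{y}^\mu$ and $\jap{y}^\mu\om_i$ for the symbol of $A$ would give $\jap{y}^\mu\pa_yp\to0$ as $|y|\to\infty$. This would imply $p=o(|y|^{1-\mu})$, which is false.

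By Lemma~\ref{l-exp}, modulo compact operators $Q$ commutes with $S$ and
\[
e^{isA}Se^{-isA}\equiv e^{-i(\Psi+sQ)}\equiv Se^{-isQ},\qquad s\in\R .
\]
The images of $S$ and $Q$ in the Calkin algebra generate a commutative $C^*$-algebra. It has a character sending $Q$ to a real $q_0\ne0$ and $S$ to some $z\in\T$. Thus $ze^{-isq_0}\in\sigma_{\mathrm{ess}}(S)$ for all $s$.
\end{proof}

By \eqref{garding}, $\Psi(\la)$ has compact resolvent. Let $\nu_1\le\nu_2\le\cdots$ be its eigenvalues and $e_j$ orthonormal eigenfunctions. By the min-max principle, $\nu_j$ is comparable to $h(j^{1/(d-1)})$ for large $j$. For $\kappa>1$ we have $h(r^\kappa)\ge\kappa h(r)$ when $r$ is large. So we can fix $\kappa>1$ such that, with the constants of \eqref{garding},
\begin{align}
\nu_j+1&\le c\,h(L/2)-C&&\text{for large }L\text{ and }j^\kappa\le L,\label{k1}\\
\nu_j-1&\ge C\,h(2j^{1/\kappa})+C&&\text{for large }j,\label{k2}\\
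c\,h(j^{1/\kappa})-C&\ge C\,h(j^{1/\kappa^2})+C+1&&\text{for large }j.\label{k3}
\end{align}

\begin{lem}\label{l-freq}
For every $N$, all $j$ and all $L\ge j^\kappa$,
\[
\norm{E_\Lambda([L,\infty))e_j}\le C_NL^{-N},\qquad\norm{E_\Lambda([0,j^{1/\kappa}])e_j}\le C_Nj^{-N}.
\]
\end{lem}

\begin{proof}
Choose smooth real functions $\chi_1,\chi_2,\dots$ supported in $(\frac12,\infty)$, with $\chi_1=1$ on $[1,\infty)$ and $\chi_{i+1}=1$ near $\supp\chi_i$. Put $Q_i=\chi_i(\Lambda/L)$. For large $L$, \eqref{garding} and \eqref{k1} give
\[
\norm{Q_ie_j}^2\le\jap{Q_ie_j,(\Psi-\nu_j)Q_ie_j}=\jap{Q_ie_j,[\Psi,Q_i]e_j}.
\]
By the calculus, $[\Psi,Q_i]$ has norm $O(L^{m-1})$ and $[\Psi,Q_i](1-Q_{i+1})$ has norm $O(L^{-\infty})$. Hence $\norm{Q_ie_j}\le C_iL^{m-1}\norm{Q_{i+1}e_j}+O(L^{-\infty})$, and iteration gives the first bound. For the second, take $L=j^{1/\kappa}$ and cutoffs supported in $(-\infty,2)$ and equal to $1$ on $(-\infty,1]$. Then argue with $\nu_j-\Psi$ and \eqref{k2}.
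\end{proof}

Consequently $\norm{e_j}_s\le C_sj^{\kappa s}$ and $\norm{e_j}_{-s}\le C_sj^{-s/\kappa}$ for $s\ge0$. So a function is smooth exactly when its coefficients in the basis $\{e_j\}$ are rapidly decreasing. Let $\zeta_j=e^{-i\nu_j}$, and let $P_n$ be the projection onto the span of $e_1,\dots,e_n$. Since $K$ is smoothing,
\begin{equation}\label{quasi}
\norm{(S-\zeta_j)e_j}=O(j^{-\infty}),\qquad\norm{[S,P_n]}=O(n^{-\infty}).
\end{equation}

We now show that resonances between widely separated frequencies occur at few energies. The spaces
\[
\mathcal L_j=\Ran E_\Lambda([0,j^{1/\kappa^2}]),\qquad\mathcal H_j=\Ran E_\Lambda([j^{1/\kappa},j^\kappa])
\]
do not depend on $\la$. Let $Z_{j,N}$ be the set of $\la\in I$ for which there are $z\in\T$ and unit vectors $u\in\mathcal L_j$, $v\in\mathcal H_j$ with
\[
\norm{(S(\la)-z)u}\le j^{-N},\qquad\norm{(S(\la)-z)v}\le j^{-N}.
\]

\begin{lem}\label{l-res}
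The set $Z_I=\bigcap_N\limsup_{j\to\infty}Z_{j,N}$ has Hausdorff dimension zero.
\end{lem}

\begin{proof}
Put $\mathbf S=S\otimes\overline S$, where $\overline Sv=\overline{S\bar v}$, and
\[
\mathbf T=i\mathbf S^*\mathbf S'=1\otimes\overline T-T\otimes1 .
\]
By \eqref{garding} and \eqref{k3}, the form of $\mathbf T(\la)$ is at least $1$ on $\mathcal M=\mathcal L_j\otimes\overline{\mathcal H_j}$ for large $j$. By Theorem~\ref{t-rep} and Lemma~\ref{l-exp}(iii), there is $b>0$ such that, for large $j$, the number $j^b$ bounds $\dim\mathcal M$, the norm of $\mathbf S''$ on $\mathcal M$, and the form of $\mathbf T'$ on $\mathcal M$.

Each $\la\in Z_{j,N}$ provides a unit vector $X_\la=u\otimes\bar v\in\mathcal M$ with $\norm{\mathbf S(\la)X_\la-X_\la}\le2j^{-N}$. For two such energies,
\[
\bigl|\jap{\mathbf S(\la)X_\la,\mathbf S(\la')X_{\la'}}-\jap{X_\la,X_{\la'}}\bigr|\le4j^{-N}.
\]
Suppose that they lie in an interval $J\subset I$ of length at most $j^{-3b}$ with midpoint $\la_J$, and that $|\la-\la'|\ge j^{2b-N}$. Taylor expansion of $\mathbf S(\la')$ at $\la$ gives
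\[
|\jap{X_\la,\mathbf T(\la_J)X_{\la'}}|\le\frac{4j^{-N}}{|\la-\la'|}+2j^b|J|\le6j^{-2b}.
\]
If there were $\dim\mathcal M+1$ energies with this mutual separation in $J\cap Z_{j,N}$, the matrix $(\jap{X_\la,\mathbf T(\la_J)X_{\la'}})$ would be strictly diagonally dominant for large $j$. The vectors $X_\la\in\mathcal M$ would then be linearly independent, which is impossible.

It follows that $Z_{j,N}$ is covered by $Cj^{4b}$ intervals of length $2j^{2b-N}$. For $N>2b$, the set $\limsup_jZ_{j,N}$ therefore has dimension at most $(4b+1)/(N-2b)$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pp}]
Fix $\la\in I$ and write $E=E_{S(\la)}$. For a positive integer $N$ put
\[
A_j=\{z\in\T\mid|z-\zeta_j|<j^{-N}\},\qquad\Pi_J=E\Bigl(\T\setminus\bigcup_{j\ge J}A_j\Bigr).
\]
By \eqref{quasi}, uniformly for $J\le j$,
\begin{equation}\label{pi1}
\norm{\Pi_Je_j}\le j^N\norm{(S-\zeta_j)e_j}=O(j^{-\infty}).
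\end{equation}
So the projection $\Pi_J$ is Hilbert--Schmidt, hence of finite rank, and its range consists of smooth functions. The continuous part of $E$ is therefore carried by $\limsup_jA_j$, a set of dimension at most $1/N$. Intersecting over $N$ and using Lemma~\ref{l-circle}, we obtain (i).

Now let $\la\notin Z_I$. There is $N_0$ such that $\la\notin Z_{j,N_0}$ for all large $j$. By Lemma~\ref{l-freq} and \eqref{quasi}, $\mathcal H_j$ contains a unit vector $v$ with $\norm{(S-\zeta_j)v}=O(j^{-\infty})$. Hence $\norm{(S-\zeta_j)u}\ge j^{-N_0}\norm{u}$ for $u\in\mathcal L_j$. Put $n_j=\lfloor j^{1/\kappa^3}\rfloor$. By Lemma~\ref{l-freq}, unit vectors in $\Ran P_{n_j}$ are within $O(j^{-\infty})$ of $\mathcal L_j$. So, for large $j$,
\[
\norm{(S-\zeta_j)u}\ge\tfrac12j^{-N_0}\norm{u},\qquad u\in\Ran P_{n_j}.
\]
We apply this on the range of $P_{n_j}E(A_j)$ and commute $P_{n_j}$ with $S$:
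\[
\norm{P_{n_j}E(A_j)}\le2j^{N_0}\bigl(j^{-N}+\norm{[S,P_{n_j}]}\bigr)\le C_Nj^{N_0-N}.
\]
For $N\ge N_0+2$ and large $J$, summation over $j\ge J$ gives
\begin{equation}\label{pi2}
\norm{(1-\Pi_J)P_{n_J}}\le C_NJ^{N_0-N+1}.
\end{equation}
Thus the finite rank spectral projections $\Pi_J$ converge strongly to the identity, and the spectrum is pure point. Each eigenspace is either contained in $\Ran\Pi_J$ or orthogonal to it. So it is contained in $\Ran\Pi_J$ for large $J$, and it is finite-dimensional and consists of smooth functions.

Finally, for smooth $u$ and all $n\in\mathbb Z$,
\[
|\jap{e_j,S^nu}|\le\bigl(\norm{\Pi_je_j}+\norm{(1-\Pi_j)P_{n_j}}\bigr)\norm{u}+\norm{(1-P_{n_j})u}.
\]
Since $N$ is arbitrary, \eqref{pi1} and \eqref{pi2} show that the left side is $O(j^{-\infty})$ uniformly in $n$. So the orbit of $u$ is bounded in $C^\infty$. We let $Z$ be the union of the sets $Z_I$ over a countable cover of $(0,\infty)$.
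\end{proof}

\section{Potentials with singular continuous spectrum}\label{s-sc}

Here only Assumption~\ref{A} is imposed, until the proof of Theorem~\ref{t-sc}(ii). For $w\in\cW$, the function $\gamma_+$ also satisfies Lemma~\ref{l-phase} for $V+w$, and the phase in \eqref{dollard} is unchanged for large $|t|$. So we use the same $U_\pm$ for all $w$. We write $(\cJ u)(\om)=\overline{u(-\om)}$ and $R=(H-\la-i0)^{-1}$. The next lemma collects standard facts of stationary scattering theory in the form we need.

\begin{lem}\label{l-stat}
For every $\la>0$ there is an injective continuous linear map $\Phi=\Phi(\la):L^2(\Sp)\to C^\infty(\R^d)$ with $(H-\la)\Phi=0$ and
\begin{equation}\label{trev}
\cJ S\cJ=S^*,\qquad\overline{\Phi u}=\Phi S^*\cJ u .
\end{equation}
The corresponding objects for $V+w$, $w\in\cW$, satisfy
\begin{equation}\label{ls}
\Phi_w=\Phi-Rw\Phi_w,\qquad S_w=S-2\pi i\,S\Phi^*w\Phi_w .
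\end{equation}
\end{lem}

\begin{proof}
Let $s$ be large and $\jap{x}^s\phi\in L^2$. Put $F(\la)\phi=(\Gamma W_-^*\phi)(\la)$. For almost every $\la$,
\[
\norm{F(\la)\phi}^2=\frac{d}{d\la}\jap{\phi,E_H((-\infty,\la])\phi}\le C\norm{\jap{x}^s\phi}^2,
\]
with $C$ locally uniform. The Fourier transform of $f(\la)\jap{Y_a,F(\la)\phi}$ is $\jap{W_-\varphi_a,e^{-itH}\phi}$, which is integrable by \eqref{decay}. So $F(\la)$ has a weakly continuous version, obeying the same bound for every $\la$. Put $\Phi=F(\la)^*$.

The intertwining property gives $(H-\la)\Phi=0$. By elliptic regularity, $\Phi$ maps continuously into $C^\infty$, and $\Phi(\la)u$ is continuous in $\la$ in that space. Since $F(\la)W_-\varphi_a=f(\la)Y_a$, the range of $F(\la)$ is dense and $\Phi$ is injective.

Complex conjugation exchanges $W_+$ and $W_-$, and it acts as $\cJ$ in the representation $\Gamma$. Together with $W_+=W_-(W_+^*W_-)^*$, this gives \eqref{trev} for almost every $\la$. Formulas \eqref{ls} are the chain rule combined with the stationary formulas for the pair $H,H+w$ \cite[Chapter 5]{Y92}. They are the fibers of the Duhamel identities
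\begin{align*}
W_-^w-W_-&=-i\int_{-\infty}^0e^{itH}wW_-^we^{-itH_0}\,dt,\\
W_+(W_+^w)^*W_-^w-W_-&=-i\int_{-\infty}^\infty e^{itH}wW_-^we^{-itH_0}\,dt,
\end{align*}
where $W_\pm^w$ are the wave operators of $V+w$. All these formulas extend to every $\la$ by continuity.
\end{proof}

By \eqref{trev}, the eigenspaces of $S$ are invariant under $\cJ$. Moreover,
\begin{equation}\label{real}
Su=e^{i\theta}u,\quad\cJ u=u\quad\Longrightarrow\quad e^{-i\theta/2}\Phi u\text{ is real}.
\end{equation}
For small $w$ we have $\Phi_w=(1+Rw)^{-1}\Phi$ on $\B$. Applying this at each base point, we see that $w\mapsto S_w$ is norm continuous on $\cW$.

For a unitary $U$ and a vector $e$ let
\[
\rho_e(U)=\max_{z\in\T}\norm{E_U(\{z\})e}.
\]
This function is upper semicontinuous under strong convergence of unitaries. Indeed, let $U_n\to U$, and let $u_n$ be unit eigenvectors of $U_n$ realizing the maxima. Along a subsequence the eigenvalues converge and $u_n$ converges weakly. The limit has norm at most one and is either zero or an eigenvector of $U$, which proves the claim. Also $|\rho_e-\rho_{e'}|\le\norm{e-e'}$.

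An upper semicontinuous function on a complete metric space is continuous on a residual set. So, for fixed $\la$, there is a residual subset of $\cW$ at whose points all the functions $w\mapsto\rho_e(S_w)$ are continuous. Absorbing such a point into $V$, we reduce Theorem~\ref{t-sc}(i) to the following lemma.

\begin{lem}\label{l-stable}
Let $Su=z_0u$, $\cJ u=u$ and $\norm{u}=1$. If $w\mapsto\rho_u(S_w)$ is continuous at $0\in\cW$, then $z_0$ is isolated in $\sigma(S)$.
\end{lem}

\begin{proof}
The plan is to find, for each $z$ near $z_0$, a perturbation that moves the eigenvalue to $z$ and acts on the eigenfunction like a prescribed point source.

\emph{Step 1: the perturbed eigenvectors.} Write $z_0=e^{i\theta_0}$ and $\phi_0=e^{-i\theta_0/2}\Phi u$. This is a real nonzero solution of $(H-\la)\phi_0=0$. By strong unique continuation \cite[\S17.2]{Hor} it has no zero of infinite order. So there are $n$ and $c_0>0$ with
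\[
\sum_{|\alpha|\le n}|\pa^\alpha\phi_0|\ge3c_0\quad\text{on }\overline\B .
\]
Choose $\ep\in(0,1)$ so that $\norm{v}\le\ep$ implies $\sum_{|\alpha|\le n}|\pa^\alpha\Phi v|\le c_0$ on $\overline\B$. Since $\rho_u(S)=1$, there are an integer $p>n+3+d/2$ and $\eta>0$ such that
\begin{equation}\label{stab}
\rho_u(S_w)^2\ge(1+\ep^2)^{-1}\qquad\text{for }w\in\cW,\ \norm{w}_{H^p}\le\eta .
\end{equation}
We shall decrease $\eta$ when necessary. Let $\cX$ be the closure of $\cW$ in $H^p(\R^d)$, and $\cX_\eta$ its closed ball of radius $\eta$. Put
\[
\cK=\{v\in L^2(\Sp)\mid\cJ v=v,\ \jap{u,v}=1,\ \norm{v-u}\le\ep\}.
\]
With their weak topologies, $\cX_\eta$ and $\cK$ are compact, convex and metrizable.

The operator $Rw$ has norm $O(\norm{w}_{H^{p-1}})$ on $H^{p-1}(\B)$. So \eqref{ls} defines $S_w$ and $\Phi_w|_\B$ for all $w\in\cX_\eta$. Unitarity, \eqref{trev} and \eqref{stab} persist by approximation. The embedding $\cX\subset H^{p-1}$ is compact, and so is $\Phi$ as a map into $H^{p-1}(\B)$. Hence $w\mapsto S_w$ is continuous from the weak topology to the operator norm, and $(w,v)\mapsto\Phi_wv$ is continuous from $\cX_\eta\times\cK$ to $C^{n+2}(\overline\B)$.

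Let $\mathcal E(w)$ be the set of eigenvectors of $S_w$ in $\cK$. It is not empty. Indeed, if $P$ is an eigenprojection realizing $\rho_u(S_w)$, then $Pu/\norm{Pu}^2\in\cK$ by \eqref{stab}. No two elements of $\cK$ are orthogonal. So all elements of $\mathcal E(w)$ have the same eigenvalue $z(w)$, and $\mathcal E(w)$ is convex. The graph of $\mathcal E$ is closed. For $v\in\mathcal E(w)$ we have $z(w)-z_0=\jap{u,(S_w-S)v}$. Thus $z(w)=e^{i\theta(w)}$, where $\theta(w)=\theta_0+O(\eta)$ is continuous on $\cX_\eta$.

For $(w,v)\in\cX_\eta\times\cK$ put
\[
\phi_{w,v}=\mathrm{Re}\,\bigl(e^{-i\theta(w)/2}\Phi_wv\bigr).
\]
These functions are bounded in $C^{n+2}(\overline\B)$. For small $\eta$ they satisfy $\sum_{|\alpha|\le n}|\pa^\alpha\phi_{w,v}|\ge c_0$.

\emph{Step 2: a fixed point.} Let $C_1$ be the constant that Lemma~\ref{l-int} gives for these functions. Fix $x_0\in\frac12\B$ and a real $t$ with $|t|\le\eta/C_1$. Let $\mathcal D(w,v)$ be the set of $\tilde w\in\cX_\eta$ such that
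\[
\int\tilde w\,\phi_{w,v}F\,dx=tF(x_0)\quad\text{for all }F\in C^\infty(\R^d)\text{ with }(H-\la)F=0 .
\]
This set is convex and, by Lemma~\ref{l-int}, not empty. The graph of $\mathcal D$ is closed.

The Fan--Glicksberg theorem \cite{Fan,Gl} states that a set-valued map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point, provided its graph is closed and its values are nonempty and convex. Applied to $(w,v)\mapsto\mathcal D(w,v)\times\mathcal E(w)$, it gives a pair with $w\in\mathcal D(w,v)$ and $v\in\mathcal E(w)$.

For this pair, \eqref{real} gives $\Phi_wv=e^{i\theta(w)/2}\phi_{w,v}$. Define $q_{x_0}\in L^2(\Sp)$ by $\jap{q_{x_0},v'}=(\Phi v')(x_0)$. Taking $F=\overline{\Phi v'}$, we find $\Phi^*(w\phi_{w,v})=tq_{x_0}$. Now \eqref{ls} yields
\begin{equation}\label{source}
(S-z(w))v=2\pi i\,t\,e^{i\theta(w)/2}Sq_{x_0}.
\end{equation}
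The inner product of this identity with $u$ gives
\begin{equation}\label{sine}
\sin\frac{\theta_0-\theta(w)}2=\pi t\,\phi_0(x_0).
\end{equation}

\emph{Step 3: conclusion.} Choose a ball $\B_1\subset\frac12\B$ on which $|\phi_0|$ is bounded below by a positive constant. By \eqref{sine} there is $\delta>0$ with the following property. For every $x_0\in\B_1$ and $0<|\theta-\theta_0|<\delta$, we obtain $\theta(w)=\theta$ from an admissible $t$, and $|t|\ge c|\theta-\theta_0|$. Since $\norm{v}\le2$, \eqref{source} implies
\[
\norm{E_S(\{z\mid|z-e^{i\theta}|\le r\})q_{x_0}}\le\frac{Cr}{|\theta-\theta_0|}\qquad\text{for all }r>0 .
\]
Let $A=\{e^{i\theta}\mid0<|\theta-\theta_0|<\delta\}$. On compact subsets of $A$, the spectral measure of $q_{x_0}$ gives mass $O(r^2)$ to arcs of length $r$. It therefore vanishes on $A$.

The vectors $q_{x_0}$, $x_0\in\B_1$, span a dense subspace. Indeed, if $\Phi v'$ vanishes on $\B_1$, then $v'=0$ by unique continuation and the injectivity of $\Phi$. Hence $E_S(A)=0$, and $z_0$ is isolated.
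\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sc}]
Part (i) has been proved. For (ii), apply (i) at each point of a countable dense set of energies containing $\la_0$, and take $w$ in the intersection of the residual sets. Adding $w$ does not change $\psi$ for large $|x|$, so $V+w$ satisfies Assumption~\ref{B}. By Theorem~\ref{t-pp}(i), for every $\la$ the spectrum of $S_w(\la)$ is $\T$ and has no absolutely continuous part. In particular $S_w(\la)$ has no eigenvalue at the chosen energies. Finally, the set of all energies without eigenvalues is
\[
\bigcap_a\bigcap_{n\ge1}\{\la\mid\rho_{Y_a}(S_w(\la))<1/n\}.
\]
It is a $G_\delta$ set, because $S_w(\la)$ is strongly continuous in $\la$.
\end{proof}

\section{Coulomb-type potentials with absolutely continuous spectrum}\label{s-ac}

\begin{proof}[Proof of Theorem~\ref{t-ac}]
We have $\int_{-r}^rV(t\om)\,dt=f_e(\om)\log r+O(1)$, so (i) follows from Remark~\ref{r-B}.

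For (ii), fix $\la$ and put $\ell=1+\log\jap{y}$. The asymptotics of $\psi$ in Remark~\ref{r-B} can be differentiated in $\om$, and $\pa_x\psi$ is a symbol of order $-1$. Hence the symbol of $\Psi$ is
\[
-k^{-1}f_e(\om)\,\ell\quad\text{modulo }S^0_{1,0}.
\]
Let $A$ be a self-adjoint operator on $\Sp$ with symbol $\ell^{-1}\,y\cdot\nabla f_e(\om)\in S^1_{1,0}$. The Poisson bracket of the two symbols is $k^{-1}|\nabla f_e|^2$ plus a symbol whose $S^0_{1,0}$ estimates carry an extra factor $\ell^{-1}$. So $i[\Psi,A]$ has order zero, and
\[
i[\Psi,A]=k^{-1}|\nabla f_e|^2+\text{compact}.
\]
The second commutator is bounded as well. Since the first commutator is bounded, $e^{isA}$ preserves the domain of $\Psi$.

Let $J$ be a bounded interval. The operator $(1+\log\Lambda)f_e+k\Psi$ is bounded, so $f_eE_\Psi(J)$ is compact. By hypothesis, $|\nabla f_e|^2+f_e^2\ge c>0$ on $\Sp$. Therefore
\[
E_\Psi(J)\,i[\Psi,A]\,E_\Psi(J)\ge ck^{-1}E_\Psi(J)+\text{compact}.
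\]
By Mourre's theorem \cite{Mo}, $\Psi$ has no singular continuous spectrum, and each bounded interval contains only finitely many eigenvalues, counted with multiplicity.

The function $f_e$ takes both signs. So $p$ takes any given real value at points with arbitrarily large $|y|$, and \eqref{packet} shows that $\sigma_{\mathrm{ess}}(\Psi)=\R$. Thus $\sigma_{\mathrm{ac}}(\Psi)=\R$ and $\sigma_{\mathrm{ac}}(e^{-i\Psi})=\T$. Two unitary operators whose difference is trace class have the same absolutely continuous spectrum (\cite{BK}; see also \cite[Theorem C.1]{N1}). Since $K(\la)$ is trace class, $\sigma_{\mathrm{ac}}(S(\la))=\T$.
\end{proof}

\appendix

\section{Exponentials of pseudodifferential operators}\label{a-exp}

The following facts rest on the observation that commutation with an operator of order less than one lowers the order.

\begin{lem}\label{l-exp}
Let $0<m<1$, and let $G,G_1,G_2\in\cA^m$ be symmetric.
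\begin{enumerate}
\item[(i)] $G$ is essentially self-adjoint on $\cS$, and $e^{isG}$ is bounded on every weighted Sobolev space, locally uniformly in $s$. For $A\in\Op\,S(\jap{x}^p\jap{\xi}^2,g)$,
\begin{equation}\label{conj}
e^{-isG}Ae^{isG}-A\sim\sum_{j\ge1}\frac{(-is)^j}{j!}\,\ad_G^jA,\qquad\ad_G^jA\in\cA^{p-j(1-m)}.
\end{equation}
In particular, conjugation by $e^{isG}$ preserves negligibility on any set.
\item[(ii)] There is a symmetric $G_3\sim G_1+G_2+\frac i2[G_1,G_2]+\cdots$, given by the Campbell--Hausdorff series, with $e^{iG_1}e^{iG_2}-e^{iG_3}\in\cA^{-\infty}$.
\item[(iii)] The same statements hold for operators with symbols in $S^m_{1,0}$ on $\Sp$. For a smooth symmetric family $\Psi(\la)$ of such operators,
\[
\norm{\pa_\la^ne^{-is\Psi(\la)}u}_{r-nm}\le C\norm{u}_r,\qquad r\in\R,\ |s|\le1,
\]
locally uniformly in $\la$.
\end{enumerate}
\end{lem}

\begin{proof}
For every weight $M=\jap{x}^a\jap{D}^b$, the operator $[M,G]M^{-1}$ is bounded. The usual energy estimate \cite[\S23.1]{Hor} gives the first statements of (i). The remainder of order $N$ in the Taylor expansion \eqref{conj} is an integral of the operators $e^{-is'G}(\ad_G^NA)e^{is'G}$. It gains $N(1-m)-p$ powers of $\jap{x}$ and any number of derivatives. So the left side of \eqref{conj} differs from an asymptotic sum of the right side by an element of $\cA^{-\infty}$.

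For (ii), a Lie monomial of length $j$ in $G_1,G_2$ has order $1-j(1-m)$. We can therefore sum the Campbell--Hausdorff series for $e^{iG_1}e^{isG_2}$ asymptotically, to get a smooth symmetric family $X(s)$ with $X(0)=G_1$. By Duhamel's formula,
\[
\frac d{ds}e^{iX}=ie^{iX}\int_0^1e^{-i\sigma X}X'e^{i\sigma X}\,d\sigma .
\]
By \eqref{conj}, the integral has the expansion $\sum_{j\ge0}(-i\,\ad_X)^jX'/(j+1)!$. As a formal Lie series this equals $G_2$, which is the differential equation defining the Campbell--Hausdorff series. Thus the derivative of $e^{iX(s)}e^{-isG_2}$ lies in $\cA^{-\infty}$. Integrate over $[0,1]$ and put $G_3=X(1)$.

On the sphere the proofs are the same, with $M=\Lambda^r$. The last estimate follows by applying Duhamel's formula $n$ times.
\end{proof}

\section{An interior estimate for products with solutions}\label{a-int}

Let $\cX$ be the closure of $\cW$ in $H^p(\R^d)$, and fix $\la$.

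\begin{lem}\label{l-int}
Given $n$, $p$, $c_0>0$ and $C_0$, there is $C_1$ with the following property. Let $\phi$ be real, with
\[
\norm{\phi}_{C^{n+2}(\overline\B)}\le C_0,\qquad\sum_{|\alpha|\le n}|\pa^\alpha\phi|\ge c_0\ \text{ on }\overline\B,
\]
and let $x_0\in\frac12\B$. Then there is $w\in\cX$ with $\norm{w}_{H^p}\le C_1$ such that $\int w\phi F\,dx=F(x_0)$ for every smooth solution $F$ of $(H-\la)F=0$ on $\R^d$.
\end{lem}

\begin{proof}
It suffices to consider real $F$. Let $r$ be the radius of $\B$, and put
\[
N(\rho)=\sup_{|x|\le\rho}|F(x)|,\qquad a=\sup\Bigl\{\Bigl|\int w\phi F\,dx\Bigr|\Bigm|w\in\cW,\ \norm{w}_{H^p}\le1\Bigr\}.
\]
We prove that $N(r/2)\le C_1a$. The lemma then follows from the Hahn--Banach theorem and the reflexivity of $\cX$.

Put $P=\phi F$ and $\tilde P=(d-1)P+x\cdot\nabla P$. For real $\chi\in C_0^\infty(\B)$, the function $w=\chi+x\cdot\nabla\chi$ belongs to $\cW$, because $w(t\om)=\pa_t(t\chi(t\om))$. Moreover $\int wP\,dx=-\int\chi\tilde P\,dx$. Hence
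\begin{equation}\label{weak}
\Bigl|\int\chi\tilde P\,dx\Bigr|\le Ca\norm{\chi}_{H^{p+1}}.
\end{equation}
Since $d\ge2$, we also have $P(x)=\int_0^1s^{d-2}\tilde P(sx)\,ds$. So $\sup|P|\le\sup|\tilde P|$ on every ball centered at the origin.

Let $r/2\le\rho<\rho'\le r$ and $\sigma=\rho'-\rho$. Interior elliptic estimates give $|\nabla^jF|\le C\sigma^{-j}N(\rho')$ for $j\le2$ and $|x|\le\rho+\sigma/2$. There we then have $|\nabla\tilde P|\le C\sigma^{-2}N(\rho')$. Taking for $\chi$ in \eqref{weak} a mollifier at scale $\delta_1\le\sigma/4$, we obtain
\[
\sup_{|x|\le\rho+\sigma/4}|P|\le C\delta_1^{-M}a+C\delta_1\sigma^{-2}N(\rho'),\qquad M=p+1+d/2 .
\]
Let $\delta\le\sigma/4$ be smaller than a constant depending only on $n,c_0,C_0$ and $d$. By Taylor's formula, each $x$ with $|x|\le\rho$ lies within $\delta$ of a point $x'$ with $|\phi(x')|\ge c\delta^n$. Comparing $F(x)$ with $F(x')=P(x')/\phi(x')$, we get
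\[
N(\rho)\le C\delta^{-n}\bigl(\delta_1^{-M}a+\delta_1\sigma^{-2}N(\rho')\bigr)+C\delta\sigma^{-1}N(\rho').
\]
Choose $\delta=c_1\sigma$ and then $\delta_1=c_2\sigma^{n+2}$, with $c_1$ and $c_2$ small. For some $M'>0$ this gives
\[
N(\rho)\le\tfrac12N(\rho')+C(\rho'-\rho)^{-M'}a .
\]
Iterate along $\rho_j=r-\frac r2(\frac34)^{j/M'}$. Since $N(r)<\infty$, we conclude that $N(r/2)\le Ca\sum_{j\ge0}(\frac23)^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert, Growth of Sobolev norms for abstract linear Schr\"odinger equations, J. Eur. Math. Soc. 23 (2021), 557--583.

\bibitem{BK} M. Sh. Birman, M. G. Krein, On the theory of wave operators and scattering operators, Dokl. Akad. Nauk SSSR 144 (1962), 475--478.

\bibitem{dRMS} R. del Rio, N. Makarov, B. Simon, Operators with singular continuous spectrum. II. Rank one operators, Comm. Math. Phys. 165 (1994), 59--67.

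\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical potential scattering. I, Comm. Math. Phys. 61 (1978), 285--291.

\bibitem{Fan} K. Fan, Fixed-point and minimax theorems in locally convex topological linear spaces, Proc. Nat. Acad. Sci. USA 38 (1952), 121--126.

\bibitem{Gl} I. L. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, Proc. Amer. Math. Soc. 3 (1952), 170--174.

\bibitem{Go} A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization, Comm. Math. Phys. 164 (1994), 489--505.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Ho} J. S. Howland, Perturbation theory of dense point spectra, J. Funct. Anal. 74 (1987), 52--80.

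\bibitem{IK} H. Isozaki, H. Kitada, Modified wave operators with time-independent modifiers, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 77--104.

\bibitem{IS} K. Ito, E. Skibsted, Scattering theory for $C^2$ long-range potentials, arXiv:2408.02979.

\bibitem{JMP} A. Jensen, \'E. Mourre, P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Mo} \'E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem{N1} S. Nakamura, Remarks on scattering matrices for Schr\"odinger operators with critically long-range perturbations, Ann. Henri Poincar\'e 21 (2020); arXiv:1804.05489. Theorem numbers refer to the arXiv version.

\bibitem{N2} S. Nakamura, Long-range scattering matrix for Schr\"odinger-type operators, Anal. PDE 15 (2022), 1725--1762.

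\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{Si} B. Simon, Operators with singular continuous spectrum. I. General operators, Ann. of Math. 141 (1995), 131--145.

\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{WY} R. Weder, D. Yafaev, Inverse scattering at a fixed energy for long-range potentials, Inverse Probl. Imaging 1 (2007), 217--224.

\bibitem{Y92} D. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.

\bibitem{Y98} D. Yafaev, The scattering amplitude for the Schr\"odinger equation with a long-range potential, Comm. Math. Phys. 191 (1998), 183--218.

\bibitem{Y00} D. Yafaev, \emph{Scattering Theory: Some Old and New Problems}, Lecture Notes in Math. 1735, Springer, 2000.

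\bibitem{Y03} D. Yafaev, High-energy and smoothness asymptotic expansion of the scattering amplitude, J. Funct. Anal. 202 (2003), 526--570.

\end{thebibliography}

\end{document}
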